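\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\eps{\epsilon}
\def\Bcal{{\mathcal B}}
\def\Ccal{{\mathcal C}}
\def\Kcal{{\mathcal K}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\bb{{bb}}
\newcommand\ind{\operatorname{ind}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Res{\operatorname{Res}}
\newcommand\sym{\operatorname{Sym}}
\newcommand\vol{\operatorname{vol}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The discriminant of quintic threefolds is a cusp form}
\author{Claude}
\date{Autonomous unpublished manuscript}

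\begin{abstract}
The discriminant of a Calabi-Yau hypersurface defines a section of a power of
the Hodge bundle. We prove that for quintic threefolds, sextic fourfolds and
septic fivefolds its Hodge norm is bounded and tends to zero at the boundary of
the moduli space. So the moduli space of smooth hypersurfaces is the complement
of the zero set of an automorphic form in its Baily-Borel compactification.
The proof rests on an inequality between the valuation of the discriminant and
that of the volume form. The same inequality extends Bean's isoperimetric
inequality for binary forms to nonsingular forms of degree $d>n$ in $n$
variables whenever $6n\le 5d+7$, in particular whenever $n\le 12$.
\end{abstract}
\maketitle

\section*{Introduction}
A nonsingular form $F$ of degree $n$ in $n$ variables defines a Calabi-Yau
hypersurface in $\PP^{n-1}$ together with a holomorphic volume form $\omega_F$.
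If $\Delta(F)$ denotes the discriminant and $N=n(n-1)^{n-1}$ its degree, then
\[
\Phi=\Delta(F)\,\omega_F^{\otimes N}
\]
depends on the hypersurface only. For plane cubics this is the cusp form of
weight $12$. For quartic surfaces it is the square of a quasi-pullback of
Borcherds' form of weight $12$ (see \cite{bkps}, \cite{lo}). In both cases
$\Phi$ is holomorphic on the Baily-Borel compactification and its zeros are
exactly the points that do not come from a smooth hypersurface.

Whether Calabi-Yau manifolds of higher dimension have an automorphic
discriminant of this kind is an old question. Bass and Todorov \cite{bt}
proposed to construct one from regularized determinants, and the preprint
\cite{todorov} announces such a construction for threefolds. We know of no
published proof and make no use of that approach. The existence is not formal,
for Nikulin \cite{nikulin} showed that it fails for K3 surfaces of infinitely
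many degrees. The Baily-Borel compactification itself is now available in all
dimensions, by work of Bakker, Filipazzi, Mauri and Tsimerman \cite{bfmt}, and
for hypersurfaces it has been compared with the GIT compactification by Park
\cite{park1}, \cite{park2}.

For hypersurfaces the only candidates are the powers of $\Phi$, and the issue
is whether $\Phi$ has poles. When $F$ tends to a semistable form whose
singularities are worse than log canonical, the norm of $\omega_F$ grows like a
negative power of the parameter, and this competes with the vanishing of
$\Delta$. For instance, along a general pencil of quartics $Q^2+tG$ the norm of
$\omega_F^{\otimes 108}$ grows like $|t|^{-54}$, whereas $\Delta$ vanishes to
order $68$. For quintic threefolds there is no list of degenerations that one
could check, nor is there a theory of automorphic products.

The purpose of this paper is to show that the discriminant always wins when
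$n\le 7$, that is, in dimension at most five. So for quintic threefolds $\Phi$
is a cusp form of weight $1280$, in the sense that it is regular on the
Baily-Borel compactification and vanishes on the whole boundary. One
consequence is a sharp lower bound for the degree of the Hodge bundle of a
one-parameter family in terms of its number of nodes, whatever its other
singular fibers may be.

The argument applies just as well to forms of degree $d>n$, where the role of
the Hodge norm is taken by the volume of the region $|F|\le 1$ in $\RR^n$.
Bean \cite{bean} bounded this volume for binary forms by a negative power of
the discriminant, and Bean and Thunder \cite{beanthunder} treated forms that
are products of linear forms. We obtain such a bound for nonsingular forms as
soon as $6n\le 5d+7$. We do not know whether this restriction, which for $d=n$
is the condition $n\le 7$, can be removed.

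The sections are organized as follows. Section 1 attaches to a valuation on a
polynomial ring a lattice of derivations, whose elementary divisors
$a_1\ge a_2\ge\cdots$ measure how thin the corresponding tube is. In Section 2
we bound a resultant in terms of the capacity of such a tube, and we formulate
an estimate for this capacity. The main theorem and its corollaries are stated
in Section 3. Section 4 proves the valuative inequality. The point is that one
may either thicken the tube or shrink it onto a polar hypersurface, and that
this removes the largest elementary divisor from the estimate. Section 5 passes
from valuations to integrals and Section 6 completes the proofs. The capacity
estimate is proved in Section 7, by looking at three independent points of the
tube at once.

\section{The tangent lattice of a valuation}\label{sect:lattice}
All valuations are real valued, trivial on $\QQ$ and denoted by $v$. We write
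$\Ocal$ for the valuation ring of the field at hand, and a bar denotes
reduction modulo its maximal ideal. We fix an algebraically closed, spherically
complete valued field $K$ with value group $\RR$ and residue field $\kappa$.
So every finite dimensional normed $K$-vector space has an orthonormal basis.
The symbol $\pi^r$ stands for an element of $K$ of valuation $r$. Throughout,
$n\ge 3$.

Let $x=(x_1,\dots,x_n)$ have its coordinates in an algebraically closed valued
extension of $K$ and let $L$ be the algebraic closure of $K(x)$ in that field.
We say that $x$ is a \emph{full point} if the residue field of $L$ has
transcendence degree $n$ over $\kappa$. The $x_i$ are then algebraically
independent over $K$. A \emph{frame} is a tuple $t=(t_1,\dots,t_n)$ in the
valuation ring of $L$ whose reductions are algebraically independent over
$\kappa$. It is a transcendence basis of $L/K$, and $v$ restricts to the Gauss
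valuation on $K(t)$.

\begin{remark}\label{rem:extension}
The ground field can always be enlarged. Let $L_0/K_0$ be an extension of
valued fields that has a transcendence basis $t$ with algebraically independent
reductions, and let $K_1/K_0$ be any valued extension. Extend the Gauss
valuation of $K_1(t)$ to an algebraic closure. All extensions of a valuation to
an algebraic closure are conjugate. Hence $L_0$ embeds over $K_0(t)$ in this
valued field, and there the reductions of the $t_i$ are algebraically
independent over the residue field of $K_1$.
\end{remark}

\begin{lemma}\label{lemma:derivations}
For a frame $t$ and $f\in L$ we have $v(\partial f/\partial t_i)\ge v(f)$.
\end{lemma}
\begin{proof}
The derivation $\partial/\partial t_i$ preserves the valuation ring of $K(t)$.
The value group of $K(t)$ is divisible and the residue characteristic is zero,
so the valuation ring of $L$ is a strict henselization of that of $K(t)$. Being
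ind-\'etale over it, it is also preserved. It remains to multiply $f$ by an
element of $K$ of valuation $-v(f)$.
\end{proof}

This lemma does not use spherical completeness. It shows that the
$\partial/\partial t_i$ form a basis of the $\Ocal$-module of $K$-derivations
of $L$ that preserve $\Ocal$. So the \emph{tangent lattice}
\[
T=T(x):=\sum_{i=1}^n\Ocal\,\frac{\partial x}{\partial t_i}\subset L^n
\qquad\text{and}\qquad
A=A(x):=v\Big(\det\frac{\partial x}{\partial t}\Big)
\]
do not depend on the frame. The number $A$ is the valuation of
$dx_1\wedge\dots\wedge dx_n$ for the K\"ahler seminorm of Temkin \cite{temkin}.

We call a full point \emph{balanced} if its coordinates lie in $\Ocal$ and
their reductions are linearly independent over $\kappa$. This says that the
coordinates form an orthonormal basis for the norm
$\ell\mapsto e^{-v(\ell(x))}$ on the linear forms. So any full point is made
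balanced by an element of $\GL(n,K)$. For a balanced point we have
$T\subset\Ocal^n$, and so there is a basis $u_1,\dots,u_n$ of the dual of
$\Ocal^n$ such that
\begin{equation}\label{eq:divisors}
T=\{\xi\in L^n: v(u_i(\xi))\ge a_i\text{ for all }i\},\qquad
a_1\ge a_2\ge\dots\ge a_n\ge 0.
\end{equation}
We call $(a_1,\dots,a_n)$ the \emph{type} of $x$. Clearly $A=\sum_i a_i$.

\subsection*{Changing the thinnest radius}
Let $x$ be balanced with $a_1>a_2$. Since $\pi^r\Ocal^n\subset T$ if and only
if $r\ge a_1$, we may number the coordinates so that
$T\cap Le_1=\pi^{a_1}\Ocal e_1$. Put $x'=(x_2,\dots,x_n)$ and let $L'$ be the
algebraic closure of $K(x')$ in $L$. The transcendence degree of a residue
extension is at most that of the field extension. So the residue field of $L'$
has transcendence degree $n-1$ over $\kappa$, and some element of $L'(x_1)$ has
a reduction that is transcendental over it. By factoring that element into
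linear factors we see that we can write
\[
x_1=z+\pi^{\rho}t_1\qquad (z\in L'),
\]
with $\bar t_1$ transcendental over the residue field of $L'$. We call $z$ a
\emph{center}. Any $z'\in L'$ with $v(z'-z)\ge\rho$ is also a center. Complete
$t_1$ to a frame by means of $t_2,\dots,t_n\in L'$ and put
$\theta_j:=\partial(z,x')/\partial t_j$ for $j\ge 2$. Then
\[
x(r):=(z+\pi^rt_1,x')
\]
is a full point for every $r$, and its tangent lattice $T_r$ has the basis
$\pi^re_1,\theta_2,\dots,\theta_n$. In particular $\rho=a_1$ and $x=x(a_1)$.

\begin{lemma}\label{lemma:radius}
We have $\pi^{a_2}\Ocal^n\subset T_{a_2}$. For every $r\ge a_2$ the point
$x(r)$ is balanced of type $(r,a_2,\dots,a_n)$.
\end{lemma}
\begin{proof}
For $r>0$ the points $x(r)$ and $x$ have the same reduction, and for $r=0$ the
reduction of the first coordinate is transcendental over the others. So $x(r)$
is balanced. The lattice $T_{a_2}$ is contained in $T+\pi^{a_2}\Ocal^n$, and
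both contain $T$ with colength $a_1-a_2$. Hence they are equal. It follows that
$T_r+\pi^{a_2}\Ocal^n=T+\pi^{a_2}\Ocal^n$ for $r\ge a_2$. So the type $(b_i)$
of $x(r)$ satisfies $\min(b_i,a_2)=\min(a_i,a_2)$, which gives $b_i\ge a_i$ for
$i\ge 2$. We also have $b_1\ge r$, because $T_r\cap Le_1=\pi^r\Ocal e_1$. As
$\sum_i b_i=r+a_2+\dots+a_n$, all these inequalities are equalities.
\end{proof}

\section{Capacity and the resultant}
Let $S=K[X_1,\dots,X_n]$, let $S_k$ be its part of degree $k$ and put
$D_k=\dim S_k$. For a lattice $\Lambda$ in a vector space with a given basis,
we denote by $\ind\Lambda$ minus the valuation of the determinant of a basis of
$\Lambda$. This increases with $\Lambda$. In a space of polynomials the given
basis always consists of monomials. For a balanced point $x$ we put
\[
\Lambda_k:=\{f\in S_k: v(f(x))\ge 0\},\qquad
\sigma(x):=\limsup_{k\to\infty}\frac{n\,\ind\Lambda_k}{kD_k}.
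\]
So $e^{-\sigma(x)}$ is a capacity, whereas $e^{-A(x)}$ is a volume.

\begin{proposition}[Capacity estimate]\label{prop:capacity}
A balanced point of type $(a_1,\dots,a_n)$ satisfies
$\sigma\le A-\frac12a_1-\frac13a_2$.
\end{proposition}

The proof is given in Section \ref{sect:capacity}. The weaker inequality
$\sigma\le A$ is a version of the valuative criterion of Fujita \cite{fujita}
and Li \cite{li} for the K-semistability of projective space. That one gains
something in balanced position is analogous to Aubin's improvement \cite{aubin}
of the Moser-Trudinger inequality under a barycenter condition.

The next lemma is a form of the pull-back formula for the transfinite diameter
of DeMarco and Rumely \cite{dr}. We include a proof, as we need it over $K$ and
with a criterion for strictness.

\begin{lemma}\label{lemma:resultant}
Let $x$ be balanced and let $G_1,\dots,G_n\in S_e$ have nonzero resultant and
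satisfy $v(G_i(x))\ge g$ for all $i$. Then
\[
v(\Res(G))\ge e^{n-1}\big(ng-e\,\sigma(x)\big).
\]
The inequality is strict if the reductions of the $\pi^{-g}G_i(x)$ satisfy a
nontrivial homogeneous equation over $\kappa$.
\end{lemma}
\begin{proof}
As the resultant has degree $ne^{n-1}$, we may assume that $g=0$. Let $\Bcal$
be a set of monomials that maps to a basis of $S/(G)$. Since $G$ is a regular
sequence, the products $bG^\alpha$ ($b\in\Bcal$) of degree $k$ form a basis of
$S_k$. Let $\delta_k$ be its determinant. These products lie in $\Lambda_k$,
and so
\begin{equation}\label{eq:det}
v(\delta_k)\ge-\ind\Lambda_k .
\end{equation}
The first assertion will therefore follow from
\begin{equation}\label{eq:asymptotic}
v(\delta_k)=\frac{kD_k}{ne^n}\,v(\Res(G))+O(D_k).
\end{equation}

To prove this, regard $\delta_k$ as a polynomial over $\QQ$ in the coefficients
of $G$. It is homogeneous of degree $\sum|\alpha|=kD_k/e+O(D_k)$. Put
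$\delta=\prod_{k\le n(e-1)}\delta_k$. Wherever $\delta\cdot\Res\ne 0$, the set
$\Bcal$ maps to a basis of $S/(G)$, so that no $\delta_k$ vanishes there. Hence
$\delta_k$ is a rational multiple of a product of powers of the irreducible
polynomial $\Res$ and of the other irreducible factors $p$ of $\delta$.

Given such a $p$, choose a monomial basis $\Bcal'$ of $S/(G)$ at the generic
point of $p=0$. The corresponding determinants $\delta'_k$ are prime to $p$.
Over the field of rational functions in the coefficients, the bases
$\{bG^\alpha\}$ and $\{b'G^\alpha\}$ of $S_k$ are related by a block triangular
matrix. It has at most $D_k$ diagonal blocks, each of which is one of the
finitely many matrices that relate $\Bcal$ to $\Bcal'$ in a graded piece of
$S/(G)$. So $p$ has multiplicity $O(D_k)$ in $\delta_k$. A comparison of
degrees now shows that $\Res$ has multiplicity $kD_k/(ne^n)+O(D_k)$. No $p$
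vanishes at our $G$ and $v$ is trivial on $\QQ$, so \eqref{eq:asymptotic}
follows.

Now let $P\in\Ocal[Y_1,\dots,Y_n]$ be homogeneous with $\bar P\ne0$ and
$v(P(G(x)))=\eps>0$. Let $Y^\gamma$ be the leading monomial of $\bar P$ for some
monomial order, and let $i(\alpha)$ be the largest $i$ for which $Y^{i\gamma}$
divides $Y^\alpha$. Replacing each $Y^\alpha$ by
$Y^{\alpha-i(\alpha)\gamma}P^{i(\alpha)}$ is a unimodular change of basis in
every degree. It improves \eqref{eq:det} by $\eps\sum i(\alpha)$, and for large
$k$ this is at least a fixed positive multiple of $kD_k$.
\end{proof}

\section{The Hodge norm of the discriminant}
Let $d\ge n$ and put
\[
N:=d(d-1)^{n-1}.
\]
The \emph{discriminant} $\Delta(F)$ of a form $F$ of degree $d$ in $n$
variables is the resultant of its partial derivatives. It has degree
$n(d-1)^{n-1}$ and satisfies $\Delta(F\circ g)=\det(g)^N\Delta(F)$. Let $\mu$
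be the contraction of $dX_1\wedge\dots\wedge dX_n$ with the Euler field, so
that
\[
\eta:=\mu^{\otimes d}/F^n
\]
is a rational $d$-canonical form on $\PP^{n-1}$. For nonsingular $F$ we define
a positive number $I(F)$ in two situations.

If $d=n$, we work over $\FF=\CC$. The residue $\omega_F$ of $\mu/F$ is a
holomorphic volume form on the hypersurface $Y_F$ defined by $F$. We let
$I(F)=\|\omega_F\|$ be its Hodge norm, so that
$I(F)^2=\int_{Y_F}|\omega_F\wedge\overline{\omega}_F|$.

If $d>n$, we work over $\FF=\RR$ and put
\[
I(F):=\vol\{X\in\RR^n:|F(X)|\le 1\}=\frac2n\int_{\PP^{n-1}(\RR)}|\eta|^{1/d}.
\]

In either case $|\Delta|\,I^N$ is invariant under $\FF^\times\times\GL(n,\FF)$.
Give the space of complex forms its standard unitarily invariant norm. Let
$\Ccal$ be the set of forms over $\FF$ of norm one that have minimal norm in
their $\SL(n,\CC)$-orbit. By Kempf and Ness \cite{kn} this is the zero set of
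the moment map on the unit sphere. So it is compact and consists of semistable
forms. Every nonsingular form is equivalent under $\FF^\times\times\SL(n,\FF)$
to a member of $\Ccal$. Indeed, such a form is stable, so the norm attains a
minimum on its $\SL(n,\FF)$-orbit, and the moment map vanishes there (for a
real form the moment map is a real symmetric matrix). We can now state our main
result.

\begin{theorem}\label{thm:main}
Suppose that $3\le n\le d$ and $6n\le 5d+7$. Then there are $C,\eps>0$ such
that
\[
|\Delta(F)|\,I(F)^N\le C\,|\Delta(F)|^{\eps}
\]
for every nonsingular $F\in\Ccal$. In particular, the function $|\Delta|\,I^N$
is bounded on the set of all nonsingular forms and attains its maximum there.
\end{theorem}

For $d>n$ this is the isoperimetric inequality
$\vol\{|F|\le 1\}\le C'|\Delta(F)|^{-1/N}$. The hypothesis holds for every
$d>n$ if $n\le 12$.

Now take $d=n\ge 4$. Let $\Mcal$ be the coarse moduli space of smooth
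hypersurfaces of degree $n$ in $\PP^{n-1}$ and $\lambda$ its Hodge bundle (a
line bundle in the orbifold sense). Then $\Phi=\Delta(F)\omega_F^{\otimes N}$
is a nowhere zero section of $\lambda^{\otimes N}$, with Hodge norm
$|\Delta|\,I^N$. The space $\Mcal$ is open in a moduli space of polarized
Calabi-Yau manifolds. According to \cite[Corollary 1.8]{bfmt} it therefore has
a normal projective compactification $\Mcal^\bb$ (marked there by the
superscript $\mathrm{BBH}$) with the following two properties.
\begin{enumerate}
\item[(i)] A power of $\lambda$ extends to an ample line bundle on $\Mcal^\bb$.
We regard $\lambda$ accordingly as a $\QQ$-line bundle on $\Mcal^\bb$.
\item[(ii)] For a family over the complement of a normal crossing divisor in a
smooth variety $\Theta$, the classifying map extends to a morphism
$\Theta\to\Mcal^\bb$. It pulls sufficiently divisible powers of $\lambda$ back
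to the Schmid extensions of the powers of the Hodge bundle.
\end{enumerate}

\begin{corollary}\label{cor:cusp}
For $4\le n\le 7$, a power of $\Phi$ extends to a regular section over
$\Mcal^\bb$ whose zero set is $\Mcal^\bb-\Mcal$. So this boundary is the
support of an ample effective $\QQ$-divisor of class $N\lambda$.
\end{corollary}

\begin{corollary}\label{cor:nodes}
Let $4\le n\le 7$. Consider a family of smooth hypersurfaces of degree $n$ in
$\PP^{n-1}$ over a dense open subset of a smooth projective curve $\Gamma$, and
let $\deg\lambda$ be the degree of the pull-back of $\lambda$ to $\Gamma$. Let
$\Gamma_0\subset\Gamma$ be a finite set of points over which the family extends
as a family of hypersurfaces with smooth total space and nodal fibers, and let
$\nu$ be the total number of nodes in these fibers. Then
\[
\nu\le n(n-1)^{n-1}\deg\lambda ,
\]
with equality if and only if $\Gamma-\Gamma_0$ is mapped into $\Mcal$.
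\end{corollary}

\section{The valuative inequality}
We say that a form over $K$ has \emph{good reduction} if some linear
substitution over $K$ turns it into a form with integral coefficients and unit
discriminant.

\begin{theorem}\label{thm:valuative}
Suppose that $3\le n\le d$ and $6n\le 5d+7$. Let $F\in S_d$ be nonsingular and
let $x$ be a full point. Then
\begin{equation}\label{eq:valuative}
\frac{v(\Delta(F))}{(d-1)^{n-1}}\ \ge\ n\,v(F(x))-d\,A(x),
\end{equation}
and the inequality is strict unless $F$ has good reduction.
\end{theorem}
\begin{proof}
If we replace $(F,x)$ by $(F\circ g,g^{-1}x)$, then both sides increase by
$d\,v(\det g)$. So we may assume that $x$ is balanced, of type $(a_i)$. We put
$m=v(F(x))$.

\emph{Step 1. We may assume that either $a_1=a_2$, or that $x$ has a center $z$
with $\partial_1F(z,x')=0$.}
Suppose that $a_1>a_2$ and use the notation of Section \ref{sect:lattice}. Put
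$\varphi(X)=F(X,x')\in L'[X]$. For a polynomial $\psi=\sum_i c_i(X-z)^i$ over
$L'$ write
\[
v_r(\psi)=v(\psi(z+\pi^rt_1))=\min_i\,(v(c_i)+ir).
\]
Since the residue characteristic is zero,
\begin{equation}\label{eq:disc}
v_r(\varphi)=\min\{v(\varphi(z)),\ r+v_r(\varphi')\}.
\end{equation}
Let $r_0$ be the largest $r\in[a_2,a_1]$ for which $\varphi'$ has a zero in the
disk $v(X-z)\ge r$, and let $r_0=a_2$ if there is no such $r$. Then
$v_r(\varphi')$ is constant on $[r_0,a_1]$, so that
$v_{r_0}(\varphi)\ge m-(a_1-r_0)$ by \eqref{eq:disc}. On the other hand,
$A(x(r_0))=A-(a_1-r_0)$. As $d\ge n$, the right hand side of
\eqref{eq:valuative} does not decrease when we replace $x$ by $x(r_0)$. By
Lemma \ref{lemma:radius} this point is balanced and has the required property.
From now on $m$, $A$ and $(a_i)$ refer to the new point.

\emph{Step 2. There is a balanced point $y$ of type
$(2a_1-a_2,a_2,\dots,a_n)$ such that $v(F(y))\ge m$ and
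$v(\partial_iF(y))\ge m-a_2$ for all $i$.}
By Lemma \ref{lemma:derivations}, the differential of $F$ at a full point $y$
takes values of valuation $\ge v(F(y))$ on $T(y)$. If $a_1=a_2$, then
$\pi^{a_2}\Ocal^n\subset T(x)$ and we can take $y=x$.

Otherwise, use the center $z$ of Step 1 and let $y=x(r)$ with $r=2a_1-a_2$.
This has the stated type by Lemma \ref{lemma:radius}, and
$v(F(y))=v_r(\varphi)\ge m$. Since $\varphi'(z)=0$, we have by \eqref{eq:disc}
\[
v(\partial_1F(y))=v_r(\varphi')\ge v_{a_1}(\varphi')+(r-a_1)
\ge (m-a_1)+(a_1-a_2)=m-a_2 .
\]
So the differential of $F$ at $y$ has valuation $\ge m$ on $\pi^{a_2}e_1$. The
same is true on $\theta_2,\dots,\theta_n\in T(y)$. These vectors span
$T_{a_2}$, which contains $\pi^{a_2}\Ocal^n$.

\emph{Step 3. The inequality.}
Proposition \ref{prop:capacity} gives
\[
\sigma(y)\le (A+a_1-a_2)-\tfrac12(2a_1-a_2)-\tfrac13a_2=A-\tfrac56a_2 .
\]
We apply Lemma \ref{lemma:resultant} to the partial derivatives of $F$ at $y$
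and use that $A\ge a_1+a_2$:
\begin{align*}
\frac{v(\Delta(F))}{(d-1)^{n-1}}
&\ge n(m-a_2)-(d-1)\big(A-\tfrac56a_2\big)\\
&\ge (nm-dA)+(a_1-a_2)+\tfrac16(5d+7-6n)\,a_2 .
\end{align*}
This proves \eqref{eq:valuative}.

\emph{Step 4. Strictness.}
Suppose first that $a_2>0$, and let $\gamma_i$ be the reduction of
$\pi^{a_2-m}\partial_iF(y)$. Euler's identity, applied to $F$ and to its
partial derivatives, gives for a frame $t$
\[
\sum_i y_i\,\partial_iF(y)=d\cdot F(y),\qquad
\sum_i y_i\,\frac{\partial(\partial_iF(y))}{\partial t_j}
=(d-1)\frac{\partial F(y)}{\partial t_j}.
\]
The right hand sides have valuation $\ge m>m-a_2$. So $\sum_i\bar y_i\gamma_i=0$,
and $\sum_i\bar y_i\,d\gamma_i=0$ in the module of differentials of the residue
field over $\kappa$. If $\gamma_n\ne0$, then
$\sum_{i<n}\bar y_i\,d(\gamma_i/\gamma_n)=0$. No $\bar y_i$ vanishes, so the
ratios $\gamma_i/\gamma_n$ are algebraically dependent. Thus in any case the
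$\gamma_i$ satisfy a nontrivial homogeneous equation, and Lemma
\ref{lemma:resultant} makes the first inequality of Step 3 strict.

If $a_1>a_2=0$, then Step 3 already gives a strict inequality. Finally, if
$a_1=0$, then $A=0$ and the $\bar x_i$ are algebraically independent. So $m$ is
the least valuation of a coefficient of $F$. Equality in \eqref{eq:valuative}
then says that the integral form $\pi^{-m}F$ has unit discriminant, and so $F$
has good reduction.
\end{proof}

\section{Fiber integrals}
In this section the hypotheses of Theorem \ref{thm:main} are in force. The
letters $c$ and $C$ denote positive constants that do not depend on $F$. Let
$B$ be the $\FF$-variety of semistable forms of degree $d$, an open subset of
an affine space, and let $\Ccal'$ be a compact neighborhood of $\Ccal$ in
$B(\FF)$. That the growth of a volume integral is governed by the valuations of
the integrand is a familiar principle, see for instance \cite{bj}. We need the
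following version with parameters.

\begin{lemma}\label{lemma:integral}
There are $\eps>0$ and a nonzero polynomial $h$ on $B$, divisible by $\Delta$,
such that for all $F\in\Ccal'$ with $h(F)\ne0$,
\[
I(F)\le C\,|\Delta(F)|^{-(1-\eps)/N}\big(1+\big|\log|h(F)|\big|\big)^{n-1}.
\]
\end{lemma}
\begin{proof}
Put $P=B\times\PP^{n-1}$. We apply the weak toroidalization theorem
\cite[Theorem 1.1]{adk} to $P\to B$ and the subset $Z\subset P$ defined by
$\Delta(F)F(X)=0$. It yields projective birational morphisms $P'\to P$ and
$B'\to B$ over $\FF$, with $P'$ and $B'$ nonsingular, and a compatible morphism
$P'\to B'$ that is toroidal with respect to strict normal crossing divisors.
The boundary divisor of $P'$ contains the preimage of $Z$, and its complement
embeds in $P$ as an open subset. The sheaf of relative logarithmic $1$-forms of
$P'/B'$ is locally free of rank $n-1$. Let $\Kcal$ be its determinant. Then
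$\eta$ is a rational section of $\Kcal^{\otimes d}$ without zeros or poles off
the boundary. We estimate its order along a boundary component $E$.

If $E$ dominates $B$, then $\ord_E\eta$ is $d$ times the log discrepancy of $E$
with respect to the pair $(\PP^{n-1},\frac nd Y_F)$, where $F$ is the generic
form. As $Y_F$ is smooth, this is positive, with one exception: if $d=n$, then
it is zero for the strict transform $Y'$ of the universal hypersurface.

If $E$ does not dominate $B$, then $v=\ord_E$ is nontrivial on $\FF(B)$. By
counting dimensions we see that the residue extension of $\FF(P)/\FF(B)$ has
transcendence degree $n-1$. Lift a transcendence basis to $t_1,\dots,t_{n-1}$.
Adjoin a variable $t_n$ with the Gauss valuation and put
$x=t_n(\xi_1,\dots,\xi_{n-1},1)$, where the $\xi_i=X_i/X_n$ are the affine
coordinates on $\PP^{n-1}$. By Remark \ref{rem:extension} we may regard $x$ as
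a full point with frame $t$ over a field $K\supset\FF(B)$ as in Section
\ref{sect:lattice}. We have $A(x)=v(\det\partial\xi/\partial t)$, and
$dt_1\wedge\dots\wedge dt_{n-1}$ is a regular section of $\Kcal$ at the generic
point of $E$. So Theorem \ref{thm:valuative}, applied to the generic form $F$,
gives
\[
\ord_E\eta\ \ge\ d\,A(x)-n\,v(F(x))\ \ge\ -\frac dN\ord_E\Delta .
\]
If $\ord_E\Delta>0$, then the last inequality is strict. Indeed, as $E$ maps
into $B$, some homogeneous invariant $J$ of positive degree is a unit at $E$.
So the absolute invariant $\Delta^{\deg J}/J^{\deg\Delta}$ has positive
valuation, which is impossible for a form with good reduction. There are only
finitely many $E$, and so we find an $\eps>0$ such that for all of them
\begin{equation}\label{eq:orders}
\ord_E\eta\ge-\frac{(1-\eps)d}{N}\ord_E\Delta .
\end{equation}

Choose a nonzero multiple $h$ of $\Delta$ that vanishes on the images of the
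non-dominant boundary components. We also require that over $h\ne0$ the
morphism $B'\to B$ is an isomorphism and that the fibers of $P'$ and $Y'$ map
birationally onto $\PP^{n-1}$ and $Y_F$.

The preimage of $\Ccal'$ in $P'(\FF)$ is compact, so it suffices to estimate
the fiber integral near one of its points. Choose algebraic local coordinates
$z_i$ at that point such that each boundary component through it is given by
the vanishing of one of them. Let $\tau_i$ be $dz_i/z_i$ if $z_i$ is a boundary
coordinate and $dz_i$ otherwise. The wedge product $\tau$ of $n-1$ suitable
$\tau_i$ generates $\Kcal$ on a Zariski neighborhood. Off the boundary, the
corresponding $n-1$ coordinates and the projection to $B'$ together define an
\'etale morphism, and its fibers have bounded cardinality. Both $\Delta$ and
$\eta/\tau^{\otimes d}$ are monomials in the boundary coordinates up to a unit.
So by \eqref{eq:orders} we have on a small neighborhood
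\[
|\eta|^{1/d}\le C\,|\Delta|^{-(1-\eps)/N}\Big(\prod|z_i|^{1/d}\Big)|\tau| ,
\]
where the product is over the dominant boundary coordinates, with that of $Y'$
omitted if $d=n$. A non-dominant boundary coordinate divides $h$ and so
satisfies $c|h(F)|\le|z_i|\le 1$ on the fiber over $F$. When $d>n$, we
integrate in the $n-1$ chosen coordinates. Each non-dominant boundary
coordinate contributes at most a factor $C(1+|\log|h(F)||)$, and each of the
others a bounded factor.

When $d=n$, we need only consider points of $Y'$, given by $z_1=0$, say. The
residue along $Y'$ is defined on relative logarithmic forms and takes the value
$1$ on $\tau_1$. So we can choose $\tau_1$ to be one of the factors of $\tau$.
The residue of $\tau$ is then the wedge product of the other $n-2$ factors.
Hence $|\omega_F|$ obeys the displayed bound with $\tau$ replaced by this
residue, and we integrate its square in the same way.
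\end{proof}

The auxiliary polynomial $h$ will be removed by a small perturbation.

\begin{lemma}\label{lemma:perturb}
There is a $c>0$ with the following property. If $F\in\Ccal$ is nonsingular and
$\|F'-F\|\le c|\Delta(F)|^2$, then $F'\in\Ccal'$,
$\frac12\le|\Delta(F')/\Delta(F)|\le 2$ and $I(F)\le C\,I(F')$.
\end{lemma}
\begin{proof}
For small $c$ the first two assertions are clear, and they hold for every
$F_s=F+s(F'-F)$, $0\le s\le 1$. For large $k$ the polynomials
$\Delta(F)X_i^k$ are combinations of the partial derivatives of $F$, with
coefficients that are polynomial in $F$ and $X$. So $\|\nabla F_s\|$ is bounded
from below on the unit sphere by a constant times $|\Delta(F)|$. The time
dependent vector field
\[
-(F'-F)\,\overline{\nabla F_s}\big/\|\nabla F_s\|^2
\]
on $\FF^n-\{0\}$ commutes with scalar multiplication, and its derivative is
bounded by $C\|F'-F\|/|\Delta(F)|^2$. Its flow yields a diffeomorphism $\Psi$
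that commutes with scalar multiplication, satisfies $F'\circ\Psi=F$, and has
Jacobian between two positive constants. This settles the case $d>n$.

If $d=n$, consider on the cone $F=0$ the Gelfand-Leray measure, that is, the
quotient of Lebesgue measure by $|dF\wedge d\overline F|$. It is invariant
under scalar multiplication, and up to a universal factor $I(F)^2$ is the mass
of a fundamental domain for $X\mapsto 2X$. Up to its Jacobian, $\Psi$ takes
this measure to that of $F'$.
\end{proof}

\section{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
A ball of radius $\rho\le1$ with center in $\Ccal$ contains a point where
$|h|\ge c\rho^{\deg h}$. So for a nonsingular $F\in\Ccal$ we can find an $F'$
as in Lemma \ref{lemma:perturb} with $|h(F')|\ge c|\Delta(F)|^{2\deg h}$. Lemma
\ref{lemma:integral}, applied to $F'$, then gives
\[
|\Delta(F)|\,I(F)^N\le
C\,|\Delta(F)|^{\eps}\big(1+\big|\log|\Delta(F)|\big|\big)^{(n-1)N}.
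\]
As $\Delta$ is bounded on $\Ccal$, we absorb the logarithm by halving $\eps$.
The invariant function $|\Delta|\,I^N$ is continuous on the nonsingular forms
and takes all its values on $\Ccal$. We have just seen that it extends
continuously by zero to this compact set, and so it has a maximum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cusp}]
Let $\Theta$ be a smooth projective normal crossing compactification of the
space $\Theta^\circ$ of smooth hypersurfaces in $\PP^{n-1}$. By property (ii)
we have a surjective morphism $\Theta\to\Mcal^\bb$. Let $\Phi'$ be a
sufficiently divisible power of $\Phi$, regarded as a rational section of a
line bundle on $\Mcal^\bb$. Consider a holomorphic disk in $\Theta$, with
coordinate $s$, that maps $s\ne0$ to $\Theta^\circ$. By Schmid's norm estimates
\cite{schmid}, the Hodge norm of a generator of the pull-back of our line
bundle lies between two powers of $|\log|s||$. The norm of $\Phi'$ is bounded
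by Theorem \ref{thm:main}, so $\Phi'$ has no pole on any such disk. It is
therefore regular on $\Theta$, and hence on the normal variety $\Mcal^\bb$.

Now let $y\in\Mcal^\bb-\Mcal$ and let the disk be centered over $y$. The image
of the punctured disk has no limit in $\Mcal$. So its limit in the GIT
compactification lies on $\Delta=0$. Let $J_1,\dots,J_l$ be homogeneous
generators of the algebra of invariants. The function
$|\Delta|/\max_i|J_i|^{N/\deg J_i}$ is defined on that compactification and is
$O(|s|^{c})$ on the disk for some $c>0$. On $\Ccal$ it is comparable with
$|\Delta|$. So by Theorem \ref{thm:main} the norm of $\Phi'$ is bounded by a
constant times a positive power of $|s|$. It follows that $\Phi'$ vanishes at
$y$. It has no zeros on $\Mcal$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nodes}]
By Corollary \ref{cor:cusp}, $\Phi$ defines on $\Gamma$ an effective
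$\QQ$-divisor of degree $N\deg\lambda$, whose support is the preimage of
$\Mcal^\bb-\Mcal$. Let $F$ be a local equation of the family at a point of
$\Gamma_0$. Since a node of dimension $\ge2$ is a rational singularity,
$\|\omega_F\|$ has a finite nonzero limit there. So the multiplicity of our
divisor at this point is the order of $\Delta(F)$. As the total space is
smooth, that is the number of nodes of the fiber.
\end{proof}

\section{Proof of the capacity estimate \ref{prop:capacity}}\label{sect:capacity}
Let $x$ be a balanced point with frame $t$. Extend the Gauss valuation on a
field of rational functions in $3n$ variables $t^{(1)},t^{(2)},t^{(3)}$ over
$K$ to an algebraic closure $\Omega$. As in Remark \ref{rem:extension}, there
are three valued embeddings of $L$ in $\Omega$ that send $t$ to $t^{(i)}$. They
give points $x^{(i)}\in\Omega^n$ with tangent lattices
$T^{(i)}\subset\Omega^n$, and each of these points defines the same valuation
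on $S$ as $x$. From now on $\Ocal$ is the valuation ring of $\Omega$, and we
extend scalars to $\Ocal$ in $\Lambda_k$.

As $\kappa$ is algebraically closed, the residue field of each copy of $L$ is
linearly disjoint over $\kappa$ from the compositum of the other two. Since $x$
is balanced, this has the following consequence.
\begin{enumerate}
\item[($*$)] A nonzero linear form with coefficients in the compositum of two
of these residue fields does not vanish at the reduction of the third point.
\end{enumerate}
In particular the three reductions are linearly independent. So after a
substitution in $\GL(n,\Ocal)$, which does not affect $\ind\Lambda_k$, we may
assume that $x^{(i)}=e_i$ for $i=1,2,3$. We denote the new coordinates by
$z_1,z_2,z_3,w_1,\dots,w_{n-3}$. We describe the situation at $e_1$; the other
two points are treated likewise. Let $\Pi$ be the span of $e_2$ and $e_3$ and
put
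\[
U_1:=T^{(1)}\cap\Pi,\qquad W_1:=w(T^{(1)})\subset\Ocal^{n-3}.
\]

\begin{lemma}\label{lemma:position}
The lattice $U_1$ has elementary divisors $a_1,a_2$ in $\Ocal^n\cap\Pi$, and
each of $z_2$ and $z_3$ maps it onto $\pi^{a_2}\Ocal$. The colength of $W_1$ in
$\Ocal^{n-3}$ is at most $A-a_1-a_2$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_n$ be as in \eqref{eq:divisors}, defined over the first copy
of $L$. By ($*$), $\bar u_1$ vanishes neither at $e_2$ nor at $e_3$. So the
linear form $\bar u_1(e_2)\bar u_2-\bar u_2(e_2)\bar u_1$ is nonzero, and by
($*$) it does not vanish at $e_3$. This means that $u_1,u_2$ are coordinates on
$\Ocal^n\cap\Pi$. As $a_i\le a_2$ for $i\ge3$, the lattice $U_1$ is defined by
$v(u_1)\ge a_1$ and $v(u_2)\ge a_2$.

Write $z_2=\alpha u_1+\beta u_2$ on $\Pi$, with $\alpha,\beta\in\Ocal$. Then
$\beta$ is a unit, because $z_2$ vanishes at $e_3$ and $\bar u_1$ does not. So
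$z_2(U_1)=\pi^{a_2}\Ocal$, and similarly for $z_3$. Finally, the image of
$T^{(1)}$ in $\Ocal^n/(\Ocal^n\cap\Pi)$ has colength $A-a_1-a_2$, and
$w:\Ocal^n\to\Ocal^{n-3}$ is a surjection that factors through this quotient.
\end{proof}

We filter the forms of degree $k$ first by the order $j$ with which they vanish
on the subspace $w=0$. The $j$th graded piece consists of the sums
$\sum_{|\alpha|=j}f_\alpha(z)w^\alpha$, with $f_\alpha$ of degree $l=k-j$. We
filter this piece by the least multiplicity $s$ that the $f_\alpha$ have at the
points $e_1,e_2,e_3$. The resulting subquotient $E_{j,s}$ has as a basis the
monomials $z^\beta w^\alpha$ with $|\alpha|=j$, $|\beta|=l$ and
$\max_i\beta_i=l-s$. For $f\in E_{j,s}$, let $r_i(f)$ be the coefficient of
$z_i^{l-s}$. So $r_1(f)$ is a form of bidegree $(s,j)$ in $(z_2,z_3)$ and $w$.

\begin{lemma}\label{lemma:initial}
If $f$ lies in the lattice induced by $\Lambda_k$ on $E_{j,s}$, then $r_i(f)$
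takes integral values on $U_i\times W_i$ for $i=1,2,3$.
\end{lemma}
\begin{proof}
Take $i=1$. Let $K_1\subset\Omega$ be the algebraic closure of
$K(t^{(2)},t^{(3)})$. In the original coordinates $x^{(1)}$ is a full point
over $K_1$, with the same tangent lattice, and $\Pi$ is defined over $K_1$. Let
$p$ be the projection along $\Pi$. The field $K_1(p(x^{(1)}))$ has
transcendence degree $n-2$ over $K_1$, and as $x^{(1)}$ is full, so has its
residue extension. Hence there is a frame $t'$ for $x^{(1)}$ over $K_1$ with
$t'_3,\dots,t'_n$ in this field. Consider the Taylor series
\[
\phi(y)=\sum_\gamma\frac{\partial^{|\gamma|}x^{(1)}}{\partial t'^{\gamma}}\,
\frac{y^\gamma}{\gamma!}.
\]
For $f\in S$ the series $f\circ\phi$ is the Taylor series of $f(x^{(1)})$. So
by Lemma \ref{lemma:derivations} and $\Ocal$-linearity, $f\circ\phi$ has
integral coefficients for every $f\in\Lambda_k$.

Write $y'=(y_1,y_2)$ and $y''=(y_3,\dots,y_n)$. By our choice of frame,
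$p\circ\phi$ depends on $y''$ only. In the new coordinates this gives
\[
w\circ\phi=My''+(\text{higher terms in }y''),\qquad
\phi(y',0)=e_1+Qy'+(\text{higher terms in }y'),
\]
where $M$ and $Q$ are linear and $\phi(y',0)-e_1$ takes its values in $\Pi$.
The linear part of $\phi$ maps $\Ocal^n$ isomorphically onto $T^{(1)}$, so that
$M\Ocal^{n-2}=W_1$ and $Q\Ocal^2=U_1$. If $f\in\Lambda_k$ lies in the step of
the filtration that defines $E_{j,s}$, then the part of $f\circ\phi$ of degree
$s$ in $y'$ and degree $j$ in $y''$ is $r_1(f)(Qy',My'')$. So this polynomial
has integral coefficients.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:capacity}]
We refine the filtration once more, by
\[
E_{j,s}\supset\ker r_1\supset\ker r_1\cap\ker r_2\supset 0 .
\]
All steps are spanned by monomials, and so $\ind\Lambda_k$ is the sum of the
indices of the lattices induced on the subquotients. The $i$th subquotient of
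$E_{j,s}$ is embedded by $r_i$. The exponents of the two remaining
$z$-variables add up to $s$ and are bounded by $l-s$ or by $l-s-1$. So if the
image is nonzero, then it has the form
\[
(\text{a monomial of degree }s-q)\cdot\sym^q\otimes\sym^j,\qquad
q=\min(s,2l-3s)+O(1).
\]
Here $\sym^q$ stands for the binary forms of degree $q$ in these two variables,
$\sym^j$ for the forms of degree $j$ in $w$, and $0\le s\le 2l/3$.

If a lattice has colength $a$ in $\Ocal^r$, then the forms of degree $q$ that
are integral on it make up a lattice whose index is $qa/r$ times its rank.
Moreover, the supremum norm on a lattice is a Gauss norm and hence
multiplicative. So by Lemmas \ref{lemma:position} and \ref{lemma:initial} the
index of our subquotient, divided by its dimension, is at most
\begin{equation}\label{eq:mean}
s\,a_2+\frac q2(a_1-a_2)+\frac{j}{n-3}(A-a_1-a_2).
\end{equation}
The last term is absent if $n=3$.

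It remains to average \eqref{eq:mean} over the subquotients, weighted by their
dimensions. For fixed $j$ the weights are proportional to $q+1$. With
$\chi(u)=\min(u,2-3u)$ we have
\[
\int_0^{2/3}\chi\,du=\frac16,\qquad
\int_0^{2/3}u\chi\,du=\frac7{108},\qquad
\int_0^{2/3}\chi^2\,du=\frac1{18}.
\]
So for fixed $j$ the mean of $s$ is $\frac7{18}l+O(1)$ and the mean of $q$ is
$\frac13l+O(1)$. Over all monomials of degree $k$, the mean of $l$ is $3k/n$
and that of $j$ is $(n-3)k/n$. We conclude that
\[
\sigma(x)\le\tfrac76a_2+\tfrac12(a_1-a_2)+(A-a_1-a_2)
=A-\tfrac12a_1-\tfrac13a_2 .\qedhere
\]
\end{proof}

\end{document}
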